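\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\bmm}{{\boldsymbol m}}
\newcommand{\bN}{{\boldsymbol N}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bo}{{\boldsymbol 0}}

\begin{document}

\title[A short proof of the Bhatnagar--Rai expansion formulas]
{A short proof of the Bhatnagar--Rai expansion formulas for multiple basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar and Rai lifted expansion formulas of Liu, and of Wang and Ma, to multiple series over root systems. We give a short, self-contained proof of their main $A_n$ formula. The multiple sum that has to vanish is a determinant whose rows add up to zero, by Lagrange interpolation. The same observation supplies the product identities needed to put the answer in closed form. It also proves their two expansion formulas with $C_n$ factors and their non-terminating $A_n$ transformation formula.
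\end{abstract}

\maketitle

\section{Introduction}

Zhi-Guo Liu \cite{Liu} found an expansion formula from which many results on basic hypergeometric series follow. Jin Wang and Xinrong Ma \cite{WM} generalized it by an inversion technique, and Bhatnagar and Rai \cite{BR} carried that generalization over to multiple series on root systems. Our purpose is to give a simpler proof of their main result, \cite[Th.~2.2]{BR}, under its original hypotheses.

We begin with the one-variable case. Fix $0<|q|<1$. As in Gasper and Rahman \cite{GR}, but with the base suppressed, write
$$(A)_\infty=\prod_{i\ge0}(1-Aq^i),\qquad (A)_k=\prod_{i=0}^{k-1}(1-Aq^i),\qquad (A,B)_k=(A)_k(B)_k.$$
The formulas of Liu and of Wang and Ma rest on the expansion
\begin{equation}\label{one}
\Phi(y)=\sum_{k\ge0}\frac{(1-aq^{2k})(1/y,a)_k}{(1-a)(q,aqy)_k}\,y^k
\sum_{m=0}^k\frac{(q^{-k},aq^k)_m}{(q,aq)_m}\,q^m\,\Phi(q^m).
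\end{equation}
It holds at $y=1,q,q^2,\dots$, and hence near $y=0$ if both sides are analytic there. Wang and Ma's formula, in the form \cite[Eq.~(1.4)]{BR}, is the case where $\Phi(y)$ is a function $K(y)$ times a series of the same shape, with $b$ in place of $a$ and arbitrary coefficients.

The proof of the $n$-dimensional formula in \cite{BR} has three ingredients. The first is Milne's $A_n$ Bailey inversion \cite[Th.~3.3]{Milne}, which is quoted. The second is a change of normalization of Milne's matrices, using \cite[Lemma~4.3]{Milne}. The third is a rearrangement of double products, using \cite[Lemma~3.12]{Milne} and many computations that are left to the reader. He \cite{He} proves a companion formula along the same lines.

Other proofs of the first ingredient are known. Schlosser \cite{S} obtained a much more general inversion. The shortest proof we know is that of Rosengren and Schlosser \cite[Lemma~3.2]{RS}, who treat an elliptic extension of Schlosser's inversion by induction and by counting zeros in a free parameter. To reach the theorem of \cite{BR} from there, one must still specialize to Milne's matrices and carry out the second and third steps.

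We get all three ingredients from one formula. The only tool is the classical identity
\begin{equation}\label{lagrange}
\sum_{P(\zeta)=0}\frac{h(\zeta)}{P'(\zeta)}=0\qquad(\deg h\le\deg P-2),
\end{equation}
where $P$ and $h$ are polynomials and $P$ has simple zeros. (Interpolate $h$ at the zeros of $P$ by Lagrange's formula, and compare coefficients of $z^{\deg P-1}$.)

To see how it enters, put $P(z)=(z-1)(z-q)\cdots(z-q^k)$. Then
$$q^m\frac{(q^{-k})_m}{(q)_m}=\frac{P'(1)}{P'(q^m)}.$$
If $\Phi(y)=y^j(1/y)_j/(aqy)_j$ with $j<k$, the inner sum of \eqref{one} is therefore a multiple of \eqref{lagrange} with $h(z)=z^j(1/z)_j(aq^{j+1}z)_{k-j-1}$, and so it vanishes. This is the essential point in \eqref{one}.

In $n$ dimensions the zeros of $P$ form $n$ geometric progressions, and the $r$th summation index runs over the $r$th progression only. Two observations take care of this.
\begin{enumerate}
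\item The Vandermonde factor turns the multiple sum into a determinant with one row for each progression. No single row contains all of \eqref{lagrange}, but the sum of the rows does.
\item Shifting the summation indices only deletes zeros of $P$. This replaces the rearrangement of double products.
\end{enumerate}

These ideas have precedents. Fu and Lascoux \cite{FL} read a one-variable expansion of Liu as rational interpolation. Partial fraction identities such as \eqref{lagrange} are a standard source of summations on root systems; see Rosengren \cite{R1}. They are combined with antisymmetry to prove a $C_n$ inversion in \cite[Lemma~3.6]{RS}. Unions of geometric progressions are used to encode Milne's summand in \cite[\S3]{R2}. Writing a multiple sum as a determinant of single sums is a device of Gustafson and Krattenthaler \cite{GK}; see also \cite{RS03}. The plan of expanding at $y=q^N$ and then continuing analytically is that of \cite{WM,BR}. The identities below are all known, and our contribution is the proof.

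The whole proof of the main theorem is in \S\ref{sec:an}. The later sections show that the argument also gives \cite[Ths.~3.2 and 3.4]{BR} (in \S\ref{sec:cn}) and \cite[Th.~2.3]{BR} (in \S\ref{sec:app}). No summation theorem or matrix inversion is assumed anywhere.

\section{The $A_n$ expansion formula}\label{sec:an}

Bold letters denote $n$-tuples, and $\bj,\bk,\bl,\bmm,\bN$ have non-negative integer entries. We write $|\bk|=k_1+\dots+k_n$, $q^{\bk}=(q^{k_1},\dots,q^{k_n})$ and $\bx q^{\bk}=(x_1q^{k_1},\dots,x_nq^{k_n})$. Inequalities between multi-indices are componentwise. In products, $r$ and $s$ run over $1,\dots,n$.

As in \cite{BR}, the parameters are such that no denominator vanishes. In particular, the numbers $x_rq^i$ that occur are distinct. Every finite identity below is rational in the parameters, so it suffices to prove it for generic values.

Let $\Delta(\bz)=\prod_{r<s}(z_s-z_r)=\det(z_r^{t-1})_{r,t=1}^n$, and put
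\begin{align*}
V_{\bk}(\bx)&=\frac{\Delta(\bx q^{\bk})}{\Delta(\bx)}
=q^{\sum_r(r-1)k_r}\prod_{r<s}\frac{1-q^{k_r-k_s}x_r/x_s}{1-x_r/x_s},\\
W_{\bk}(\bmm;\bx)&=V_{\bmm}(\bx)\,q^{|\bmm|}\prod_{r,s}\frac{(q^{-k_s}x_r/x_s)_{m_r}}{(qx_r/x_s)_{m_r}},\\
u_{\bj}(\by)&=(y_1\cdots y_n)^{|\bj|}\prod_{r,s}\Big(\frac{x_r}{x_sy_s}\Big)_{j_r}.
\end{align*}
We omit the argument $\bx$ when it is not shifted. Multiplying out,
\begin{equation}\label{u}
u_{\bj}(\by)=\prod_s\frac{p_{\bj}(x_sy_s)}{x_s^{|\bj|}},
\qquad\text{where}\quad p_{\bj}(z)=\prod_r\prod_{i=0}^{j_r-1}(z-x_rq^i).
\end{equation}
Thus $u_{\bj}$ is a polynomial, and $u_{\bj}(q^{\bmm})=0$ unless $\bj\le\bmm$.

\begin{Lemma}[Three properties of the weight]\label{lem}\
\begin{enumerate}
\item[(a)] If $g$ is a polynomial of degree less than $|\bk|$, then
$$\sum_{\bmm\le\bk}W_{\bk}(\bmm)\prod_r g(x_rq^{m_r})=0.$$
\item[(b)] $W_{\bk}(\bk)=(-1)^{|\bk|}q^{-\binom{|\bk|}2}$.
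\item[(c)] If $\bj+\bmm\le\bk$, then
$$W_{\bk}(\bj+\bmm)\,u_{\bj}(q^{\bj+\bmm})=\gamma_{\bk\bj}\,W_{\bk-\bj}(\bmm;\bx q^{\bj}),$$
where
$$\gamma_{\bk\bj}=(-1)^{|\bj|}q^{\binom{|\bj|+1}2}\prod_{r,s}(q^{-k_s}x_r/x_s)_{j_r}.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Attach to $(\bk,\bx)$ the polynomial $P(z)=\prod_s\prod_{i=0}^{k_s}(z-x_sq^i)$, of degree $|\bk|+n$. Comparing linear factors gives
$$P(qz)\prod_s(1-q^{-k_s}z/x_s)=P(z)\prod_s(1-qz/x_s).$$
Differentiate at $z=x_rq^i$, $0\le i<k_r$, where both $P(z)$ and $P(qz)$ vanish:
$$\frac{P'(z)}{P'(qz)}=q\prod_s\frac{1-q^{-k_s}z/x_s}{1-qz/x_s}.$$
Multiplying over $0\le i<m_r$ and over $r$, we obtain, for $\bmm\le\bk$,
\begin{equation}\label{key}
W_{\bk}(\bmm)=C\,\frac{\Delta(\bz)}{P'(z_1)\cdots P'(z_n)},\qquad \bz=\bx q^{\bmm},
\end{equation}
where $C=\prod_rP'(x_r)/\Delta(\bx)$ does not depend on $\bmm$.

(a) Let $h_1,\dots,h_n$ be polynomials of degree at most $|\bk|+n-2$. A determinant is linear in each row, so
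\begin{equation}\label{det}
\sum_{\bmm\le\bk}\frac{\det\big(h_t(z_r)\big)_{r,t=1}^n}{P'(z_1)\cdots P'(z_n)}
=\det\bigg(\sum_{i=0}^{k_r}\frac{h_t(x_rq^i)}{P'(x_rq^i)}\bigg)_{r,t=1}^n=0,
\end{equation}
because by \eqref{lagrange} the rows of the last matrix add up to zero. Take $h_t(z)=z^{t-1}g(z)$ and use \eqref{key}.

(b) The polynomial $S(w)=\sum_{\bmm\le\bk}W_{\bk}(\bmm)w^{|\bmm|}$ has degree at most $|\bk|$, and $S(0)=1$. By (a) with $g(z)=z^i$, it vanishes at $w=q^i$ for $0\le i<|\bk|$. Hence $S(w)=\prod_{i=0}^{|\bk|-1}(1-wq^{-i})$. Compare coefficients of $w^{|\bk|}$.

(c) We have $P=p_{\bj}Q$, where $Q$ is the polynomial attached to $(\bk-\bj,\bx q^{\bj})$. Thus $P'=p_{\bj}Q'$ at the zeros of $Q$. By \eqref{u} and \eqref{key}, both sides of (c) are constant multiples of $\Delta(\bz)/\prod_rQ'(z_r)$, where now $\bz=\bx q^{\bj+\bmm}$. So it is enough to check $\bmm=\bo$, where the right side is $\gamma_{\bk\bj}$. Straight from the definitions,
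$$W_{\bk}(\bj)\,u_{\bj}(q^{\bj})=q^{|\bj|^2}\,W_{\bj}(\bj)\prod_{r,s}(q^{-k_s}x_r/x_s)_{j_r},$$
and this is $\gamma_{\bk\bj}$ by (b).
\end{proof}

\begin{Remark}
The evaluation of $S(w)$ is a terminating $A_n$ $q$-binomial theorem of Milne \cite[\S5]{Milne}. Parts (b) and (c) do the work that \cite[Lemmas~3.12 and 4.3]{Milne} and the omitted computations do in \cite{BR}.
\end{Remark}

Next we extend \eqref{one}. Define
\begin{align*}
f_{\bk}(\by)&=\frac{V_{\bk}\,u_{\bk}(\by)}{\prod_{r,s}(qx_r/x_s)_{k_r}}
\prod_r\frac{(1-ax_rq^{k_r+|\bk|})(ax_r)_{|\bk|}}{(1-ax_r)(aqx_ry_r)_{|\bk|}},\\
\rho_{\bk}(\bmm)&=\prod_r\frac{(ax_rq^{|\bk|})_{m_r}}{(aqx_r)_{m_r}},\qquad
L_{\bk}(\Phi)=\sum_{\bmm\le\bk}W_{\bk}(\bmm)\rho_{\bk}(\bmm)\Phi(q^{\bmm}).
\end{align*}

\begin{Proposition}[An $A_n$ extension of \eqref{one}]\label{prop}
For every function $\Phi$ on the points $q^{\bmm}$, and every $\bN$,
$$\Phi(q^{\bN})=\sum_{\bk\le\bN}f_{\bk}(q^{\bN})\,L_{\bk}(\Phi).$$
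\end{Proposition}

\begin{proof}
We claim that $L_{\bk}(f_{\bj})=\delta_{\bk\bj}$. If $\bj\not\le\bk$, every term of $L_{\bk}(f_{\bj})$ is zero. For the other cases write $\bz=\bx q^{\bmm}$, so that
\begin{equation}\label{rho}
\rho_{\bk}(\bmm)=\prod_r\frac{(1-ax_r)(az_r)_{|\bk|}}{(1-az_r)(ax_r)_{|\bk|}}.
\end{equation}
If $\bj\le\bk$ and $\bj\ne\bk$, then $\rho_{\bk}(\bmm)f_{\bj}(q^{\bmm})$ is a constant times $\prod_rg(z_r)$, where
$$g(z)=p_{\bj}(z)\,(aq^{|\bj|+1}z)_{|\bk|-|\bj|-1}$$
has degree at most $|\bk|-1$. So $L_{\bk}(f_{\bj})=0$ by Lemma~\ref{lem}(a).

If $\bj=\bk$, only $\bmm=\bk$ contributes. By \eqref{rho}, the factors containing $a$ cancel in $\rho_{\bk}(\bk)f_{\bk}(q^{\bk})$. By Lemma~\ref{lem}(b), what remains is
\begin{equation}\label{diag}
\frac{V_{\bk}\,u_{\bk}(q^{\bk})}{\prod_{r,s}(qx_r/x_s)_{k_r}}=q^{|\bk|^2-|\bk|}\,W_{\bk}(\bk)=\frac1{W_{\bk}(\bk)}.
\end{equation}
This proves the claim.

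It follows that the $f_{\bj}$ with $\bj\le\bN$ are linearly independent on the set $\{q^{\bmm}:\bmm\le\bN\}$. There are as many of them as there are points, so $\Phi=\sum_{\bj\le\bN}\alpha_{\bj}f_{\bj}$ on this set. Applying $L_{\bk}$ gives $\alpha_{\bk}=L_{\bk}(\Phi)$.
\end{proof}

We can now prove the main theorem. With $V$, $u$ and $f$ written out, the formula below is that of \cite[Th.~2.2]{BR}.

\begin{Theorem}[The $A_n$ expansion formula of Bhatnagar and Rai]\label{main}
Let $K(\by)$ and $\beta(\bj)$ be given. Suppose either that $\by=q^{\bN}$, so that the series terminate, or that each $y_r$ lies in a disk around the origin, and that on the product of these disks the two series converge absolutely and both sides are analytic in $y_1,\dots,y_n$. Then
\begin{align}\label{eq:main}
K(\by)&\sum_{\bj\ge\bo}V_{\bj}\,u_{\bj}(\by)\prod_r\frac{1-bx_rq^{j_r+|\bj|}}{(1-bx_r)(bqx_ry_r)_{|\bj|}}\,\beta(\bj)\notag\\
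=\sum_{\bk\ge\bo}&f_{\bk}(\by)\sum_{\bj\le\bk}V_{\bj}\,(-1)^{|\bj|}q^{\binom{|\bj|+1}2}
\prod_{r,s}(q^{-k_s}x_r/x_s)_{j_r}\prod_r\frac{(ax_rq^{|\bk|},bqx_r)_{j_r}}{(bx_r)_{j_r+|\bj|}}\,\beta(\bj)\notag\\
&\times\sum_{\bmm\le\bk-\bj}V_{\bmm}(\bx q^{\bj})\,q^{|\bmm|}K(q^{\bj+\bmm})
\prod_{r,s}\frac{(q^{j_r-k_s}x_r/x_s)_{m_r}}{(q^{1+j_r-j_s}x_r/x_s)_{m_r}}\notag\\
&\hspace{3cm}\times\prod_r\frac{(ax_rq^{j_r+|\bk|},bx_rq^{1+j_r})_{m_r}}{(aqx_r)_{j_r+m_r}(bx_rq^{1+j_r+|\bj|})_{m_r}}.
\end{align}
\end{Theorem}

\begin{proof}
Let $\Phi(\by)=\sum_{\bj}V_{\bj}u_{\bj}(\by)H_{\bj}(\by)$, with any functions $H_{\bj}$. The $\bj$th term vanishes at every point of the lattice $\{q^{\bl}\}$ other than the points $q^{\bj+\bmm}$. So Lemma~\ref{lem}(c) gives
\begin{equation}\label{coef}
L_{\bk}(\Phi)=\sum_{\bj\le\bk}V_{\bj}\gamma_{\bk\bj}\sum_{\bmm\le\bk-\bj}
W_{\bk-\bj}(\bmm;\bx q^{\bj})\,\rho_{\bk}(\bj+\bmm)\,H_{\bj}(q^{\bj+\bmm}).
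\end{equation}
Take for $\Phi$ the left side of \eqref{eq:main}, and substitute
\begin{align}
(ax_rq^{|\bk|})_{j_r+m_r}&=(ax_rq^{|\bk|})_{j_r}(ax_rq^{j_r+|\bk|})_{m_r},\label{asplit}\\
\frac{1-bx_rq^{j_r+|\bj|}}{(1-bx_r)(bx_rq^{1+j_r+m_r})_{|\bj|}}
&=\frac{(bqx_r)_{j_r}(bx_rq^{1+j_r})_{m_r}}{(bx_r)_{j_r+|\bj|}(bx_rq^{1+j_r+|\bj|})_{m_r}}.\label{bsplit}
\end{align}
(Both sides of \eqref{bsplit} equal $(1-bx_rq^{j_r+|\bj|})(bqx_r)_{j_r+m_r}/(bx_r)_{1+j_r+m_r+|\bj|}$.) Then \eqref{coef} is, term by term, the coefficient of $f_{\bk}(\by)$ in \eqref{eq:main}. By Proposition~\ref{prop}, \eqref{eq:main} holds at $\by=q^{\bN}$.

In the analytic case, the difference of the two sides vanishes at $q^{\bN}$ for all large $N_1,\dots,N_n$. For fixed large $N_2,\dots,N_n$ it is an analytic function of $y_1$ whose zeros accumulate at $0$, so it vanishes on the whole disk. Repeat this for $y_2,\dots,y_n$.
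\end{proof}

\section{Expansion formulas with $C_n$ factors}\label{sec:cn}

Formula \eqref{eq:main} has two variants in \cite{BR}, with $C_n$ factors on one side or the other. The first needs a second version of Proposition~\ref{prop}, which is equivalent to the $C_n$ Bailey inversion of Lilly and Milne \cite{LM}. Define
\begin{align*}
f^C_{\bk}(\by)&=V_{\bk}\,u_{\bk}(\by)\prod_{r\le s}\frac{1-ax_rx_sq^{k_r+k_s}}{1-ax_rx_s}
\prod_{r,s}\frac{(ax_rx_s)_{k_r}}{(qx_r/x_s,aqx_rx_sy_s)_{k_r}},\\
\rho^C_{\bk}(\bmm)&=\prod_{r<s}\frac{1-ax_rx_sq^{m_r+m_s}}{1-ax_rx_s}
\prod_{r,s}\frac{(ax_rx_sq^{k_s})_{m_r}}{(aqx_rx_s)_{m_r}}.
\end{align*}

\begin{Proposition}[A $C_n$ extension of \eqref{one}]\label{propC}
Proposition~\ref{prop} remains true with $f^C$ and $\rho^C$ in place of $f$ and $\rho$.
\end{Proposition}

\begin{proof}
Write $L^C_{\bk}$ for $L_{\bk}$ with $\rho^C$ in place of $\rho$. As before, it suffices to show that $L^C_{\bk}(f^C_{\bj})=\delta_{\bk\bj}$ for $\bj\le\bk$. With $\bz=\bx q^{\bmm}$,
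$$\rho^C_{\bk}(\bmm)=\prod_{r<s}\frac{1-az_rz_s}{1-ax_rx_s}
\prod_{r,s}\frac{(1-ax_rx_s)(ax_sz_r)_{k_s}}{(1-ax_sz_r)(ax_rx_s)_{k_s}}.$$
If $\bj=\bk=\bmm$, the factors containing $a$ in $\rho^C_{\bk}(\bk)f^C_{\bk}(q^{\bk})$ multiply to
$$\prod_{r,s}\frac{1-az_rz_s}{1-ax_sq^{k_s}z_r}=1,$$
and \eqref{diag} gives $L^C_{\bk}(f^C_{\bk})=1$.

Now let $\bl=\bk-\bj\ne\bo$ and $\bx'=\bx q^{\bj}$, and let $Q$ be the polynomial attached to $(\bl,\bx')$. By Lemma~\ref{lem}(c) and \eqref{key}, $L^C_{\bk}(f^C_{\bj})$ is a multiple of
\begin{equation}\label{Csum}
\sum_{\bmm\le\bl}\frac{\Delta(\bz)\prod_{r<s}(1-az_rz_s)}{Q'(z_1)\cdots Q'(z_n)}
\prod_{r,s}(aqx'_sz_r)_{l_s-1},\qquad\bz=\bx'q^{\bmm},
\end{equation}
where $(A)_{-1}=1/(1-A/q)$.

Suppose that $l_s=0$ for some $s$. Then $z_s=x'_s$ in every term. For $r\ne s$, the factor $\pm(z_r-z_s)$ of $\Delta(\bz)$ cancels the factor $z_r-x'_s$ of $Q'(z_r)$, and $1-az_rz_s$ cancels $(aqx'_sz_r)_{-1}$. The other factors involving the index $s$ are constant. So \eqref{Csum} is a multiple of the same sum with that index deleted, and we may assume that every $l_s\ge1$.

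The Vandermonde determinant in the variables $az_r+1/z_r$ gives
$$\det\big(z_r^{n-t}(1+az_r^2)^{t-1}\big)_{r,t=1}^n=\prod_{r<s}(z_r-z_s)(1-az_rz_s).$$
Hence \eqref{Csum} is, up to sign, the sum \eqref{det} for $(\bl,\bx')$ with
$$h_t(z)=z^{n-t}(1+az^2)^{t-1}\prod_s(aqx'_sz)_{l_s-1}.$$
Since $\deg h_t\le|\bl|+t-2\le|\bl|+n-2$, it vanishes.
\end{proof}

\begin{Theorem}[{\cite[Ths.~3.2 and 3.4]{BR}}]\label{thC}
Each of the following holds under the hypotheses of Theorem~\ref{main}, applied to its own two sides. First, the left side of \eqref{eq:main} equals
\begin{align*}
\sum_{\bk\ge\bo}&f^C_{\bk}(\by)\sum_{\bj\le\bk}V_{\bj}\gamma_{\bk\bj}
\prod_{r,s}(ax_rx_sq^{k_s})_{j_r}\prod_r\frac{(bqx_r)_{j_r}}{(bx_r)_{j_r+|\bj|}}\,\beta(\bj)\\
&\times\sum_{\bmm\le\bk-\bj}W_{\bk-\bj}(\bmm;\bx q^{\bj})K(q^{\bj+\bmm})
\prod_{r<s}\frac{1-ax_rx_sq^{j_r+j_s+m_r+m_s}}{1-ax_rx_s}\\
&\hspace{2cm}\times\prod_{r,s}\frac{(ax_rx_sq^{k_s+j_r})_{m_r}}{(aqx_rx_s)_{j_r+m_r}}
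\prod_r\frac{(bx_rq^{1+j_r})_{m_r}}{(bx_rq^{1+j_r+|\bj|})_{m_r}}.
\end{align*}
Second, with $B_{\bj}=\prod_{r\le s}(1-bx_rx_sq^{j_r+j_s})/(1-bx_rx_s)$,
\begin{align*}
K(\by)&\sum_{\bj\ge\bo}\frac{V_{\bj}\,u_{\bj}(\by)\,B_{\bj}\,\beta(\bj)}{\prod_{r,s}(bqx_rx_sy_s)_{j_r}}\\
=\sum_{\bk\ge\bo}&f_{\bk}(\by)\sum_{\bj\le\bk}V_{\bj}\gamma_{\bk\bj}B_{\bj}
\prod_r(ax_rq^{|\bk|})_{j_r}\prod_{r,s}\frac{(bqx_rx_s)_{j_r}}{(bqx_rx_s)_{j_r+j_s}}\,\beta(\bj)\\
&\times\sum_{\bmm\le\bk-\bj}W_{\bk-\bj}(\bmm;\bx q^{\bj})K(q^{\bj+\bmm})\\
&\hspace{2cm}\times\prod_{r,s}\frac{(bx_rx_sq^{1+j_r})_{m_r}}{(bx_rx_sq^{1+j_r+j_s})_{m_r}}
\prod_r\frac{(ax_rq^{j_r+|\bk|})_{m_r}}{(aqx_r)_{j_r+m_r}}.
\end{align*}
\end{Theorem}

\begin{proof}
The derivation of \eqref{coef} does not use the form of $\rho$. For the first formula, use it with $\rho^C$, together with Proposition~\ref{propC}, \eqref{bsplit} and
$$(ax_rx_sq^{k_s})_{j_r+m_r}=(ax_rx_sq^{k_s})_{j_r}(ax_rx_sq^{k_s+j_r})_{m_r}.$$
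For the second, use Proposition~\ref{prop}, \eqref{coef} and \eqref{asplit}. Interchange $r$ and $s$ in the denominator on the left side, and substitute
$$\frac1{(bx_rx_sq^{1+j_r+m_r})_{j_s}}
=\frac{(bqx_rx_s)_{j_r}(bx_rx_sq^{1+j_r})_{m_r}}{(bqx_rx_s)_{j_r+j_s}(bx_rx_sq^{1+j_r+j_s})_{m_r}}.$$
The passage to the analytic case is unchanged.
\end{proof}

\section{Application: An $A_n$ transformation formula}\label{sec:app}

Bhatnagar and Rai deduce their transformation formula from \eqref{eq:main} by quoting Milne's balanced $_3\phi_2$ summation \cite[Th.~4.1]{Milne}. That summation also follows from Lemma~\ref{lem}, by the familiar method of locating the zeros of a polynomial.

\begin{Lemma}[Milne's $A_n$ $_3\phi_2$ summation]\label{saal}
With $M=|\bN|$,
$$\sum_{\bmm\le\bN}W_{\bN}(\bmm)\frac{(d)_{|\bmm|}}{(de)_{|\bmm|}}\prod_r\frac{(ceq^{M-1}x_r)_{m_r}}{(cx_r)_{m_r}}
=d^M\frac{(e)_M}{(de)_M}\prod_r\frac{(cx_r/d)_{N_r}}{(cx_r)_{N_r}}.$$
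\end{Lemma}

\begin{proof}
Multiply the left side by $(de)_M$. Since $(de)_M/(de)_{|\bmm|}=(deq^{|\bmm|})_{M-|\bmm|}$, the result $T(e)$ is a polynomial in $e$ of degree at most $M$. At $e=q^{-i}$, $0\le i<M$, we have, with $\bz=\bx q^{\bmm}$,
$$\frac{(d)_{|\bmm|}}{(de)_{|\bmm|}}=\frac{(dq^{|\bmm|-i})_i}{(dq^{-i})_i},\qquad
\frac{(ceq^{M-1}x_r)_{m_r}}{(cx_r)_{m_r}}=\frac{(cz_r)_{M-1-i}}{(cx_r)_{M-1-i}}.$$
The first quotient is a polynomial of degree $i$ in $q^{|\bmm|}=\prod_rz_r/x_r$. So $T(q^{-i})$ is a linear combination of the sums in Lemma~\ref{lem}(a) with $g(z)=z^l(cz)_{M-1-i}$, $0\le l\le i$, and it vanishes. Thus $T(e)=\lambda\,(e)_M$ with $\lambda$ independent of $e$.

At $e=q^{1-M}/d$ only the term $\bmm=\bN$ survives, so
$$\lambda\,(q^{1-M}/d)_M=W_{\bN}(\bN)\,(d)_M\prod_r\frac{(cx_r/d)_{N_r}}{(cx_r)_{N_r}}.$$
Finally, $(q^{1-M}/d)_M=W_{\bN}(\bN)\,d^{-M}(d)_M$ by Lemma~\ref{lem}(b).
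\end{proof}

\begin{Theorem}[{\cite[Th.~2.3]{BR}}]\label{trans}
Let
$$K(\by)=\frac{(A,aAy_1\cdots y_n/b)_\infty}{(aA/b,Ay_1\cdots y_n)_\infty}
\prod_r\frac{(aqx_r,bqx_ry_r)_\infty}{(aqx_ry_r,bqx_r)_\infty}.$$
Under the hypotheses of Theorem~\ref{main}, the left side of \eqref{eq:main} equals
\begin{align*}
\sum_{\bk\ge\bo}&f_{\bk}(\by)\,A^{|\bk|}\frac{(a/b)_{|\bk|}}{(aA/b)_{|\bk|}}\prod_r\frac{(bqx_r/A)_{k_r}}{(bqx_r)_{k_r}}\\
&\times\sum_{\bj\le\bk}V_{\bj}\prod_{r,s}(q^{-k_s}x_r/x_s)_{j_r}
\prod_r\frac{(1-bx_rq^{j_r+|\bj|})(ax_rq^{|\bk|})_{j_r}}{(1-bx_r)(bqx_r/A)_{j_r}(bx_rq^{k_r+1})_{|\bj|}}\\
&\hspace{2cm}\times\frac{(A)_{|\bj|}}{(bq^{1-|\bk|}/a)_{|\bj|}}\Big(\frac{bq}{aA}\Big)^{|\bj|}\beta(\bj).
\end{align*}
\end{Theorem}

\begin{proof}
Here
$$K(q^{\bmm})=\frac{(A)_{|\bmm|}}{(aA/b)_{|\bmm|}}\prod_r\frac{(aqx_r)_{m_r}}{(bqx_r)_{m_r}}.$$
So the innermost sum of \eqref{eq:main} is $(A)_{|\bj|}/\big((aA/b)_{|\bj|}\prod_r(bqx_r)_{j_r}\big)$ times the sum in Lemma~\ref{saal}, taken with
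$$\bx\mapsto\bx q^{\bj},\quad\bN=\bk-\bj,\quad c=bq^{1+|\bj|},\quad d=Aq^{|\bj|},\quad e=a/b.$$
It therefore equals
$$\frac{(A)_{|\bj|}(Aq^{|\bj|})^{|\bk|-|\bj|}(a/b)_{|\bk|-|\bj|}}{(aA/b)_{|\bk|}}
\prod_r\frac{(bqx_r/A)_{k_r}}{(bqx_r/A,bqx_r)_{j_r}(bx_rq^{1+j_r+|\bj|})_{k_r-j_r}}.$$
Insert this in \eqref{eq:main}, and use
\begin{gather*}
(-1)^{|\bj|}q^{\binom{|\bj|+1}2}(Aq^{|\bj|})^{|\bk|-|\bj|}(a/b)_{|\bk|-|\bj|}
=\frac{A^{|\bk|}(a/b)_{|\bk|}}{(bq^{1-|\bk|}/a)_{|\bj|}}\Big(\frac{bq}{aA}\Big)^{|\bj|},\\
\frac1{(bx_r)_{j_r+|\bj|}(bx_rq^{1+j_r+|\bj|})_{k_r-j_r}}
=\frac{1-bx_rq^{j_r+|\bj|}}{(1-bx_r)(bqx_r)_{k_r}(bx_rq^{k_r+1})_{|\bj|}}.
\end{gather*}
The coefficient of each $f_{\bk}(\by)$ becomes the stated one.
\end{proof}

\section{Concluding remarks}

The three expansion formulas of \cite{BR} that contain an arbitrary $K(\by)$, and the $A_n$ and $C_n$ inversions behind them, all come from \eqref{key} and the vanishing determinant \eqref{det}. Theorems~2.5, 3.3 and 3.5 of \cite{BR} are obtained there by inserting other known $_3\phi_2$ summations into these formulas. We have not reproved those summations. Nor does our argument claim the generality of the inversions in \cite{S,RS}.

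Formula \eqref{u} also shows that $f_{\bk}(\by)$ and $f^C_{\bk}(\by)$ are symmetric functions of $x_1y_1,\dots,x_ny_n$. The analytic hypotheses of Theorem~\ref{main} can therefore be met only if the left side has this symmetry near the origin. For instance, when $n\ge2$ they fail for $K(\by)=y_1$ and $\beta(\bj)=\delta_{\bj\bo}$. The terminating formulas are subject to no such restriction.

\end{document}
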